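\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\1}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sK}{\mathsf K}
\newcommand{\eps}{\varepsilon}

\title{Density-Dependent McKean--Vlasov Diffusions:\\
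Logarithmic Mixing and Uniform-in-Time Propagation of Chaos\\ at Any Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the clipped histogram particle system for the diffusion $\dd Y_t=-\Xi(p_t(Y_t))\nabla\Phi(Y_t)\dd t+\sqrt2\dd B_t$, where $p_t$ is the density of $Y_t$, together with its Euler scheme. The coefficient $\Xi$ is any Lipschitz function bounded above and away from zero, and $\nabla\Phi$ is Lipschitz and dissipative at infinity. No smallness, monotonicity or convexity is assumed. We prove that the full $N$-particle system mixes in total variation in time $O(\log N)$, uniformly over bandwidths $h\le h_0$ with $Nh^d\ge a_0$ and over time steps $\tau\le h$. The restriction on $h$ cannot be dropped: at any fixed bandwidth, some $\Xi$ makes mixing exponentially slow.

We also prove propagation of chaos uniformly in time. If $\Xi'$ is Lipschitz, then at every time the particles can be coupled to $N$ independent draws from $p_t$ so that the expected fraction of unequal pairs is $O(h^{2\alpha}+(Nh^d)^{-1}+\tau^\alpha+N^{-1/2})$, for any $\alpha<1$. The same bound compares the invariant law of the scheme with independent draws from the stationary density. The proofs use the symmetry between nearby particles to represent the effect of one particle on all the others by a single second-class particle.
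\end{abstract}

\section{Introduction}

To simulate the density-dependent diffusion
\begin{equation}\label{eq:sde}
\dd Y_t=-\Xi(p_t(Y_t))\nabla\Phi(Y_t)\dd t+\sqrt2\dd B_t,\qquad \mathcal L(Y_t)(\dd y)=p_t(y)\dd y,
\end{equation}
one replaces $p_t$ by an estimator built from $N$ particles at a spatial resolution $h$. Belomestny and Morozova \cite{BMhist}, motivated by sampling, proposed a clipped histogram that can be evaluated at linear cost. They proved propagation of chaos on bounded time intervals, with a constant that may grow exponentially in the horizon. A sampler, however, is run in discrete time until it has forgotten its initial state. Accordingly, \cite{BMhist} ends with four open problems: mixing of the particle system, accuracy uniformly in time, the discretization error for an unbounded force, and convergence to a prescribed target. We solve all four for potentials with a Lipschitz, dissipative gradient.

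The obstacle is the size of the interaction. One particle changes the drifts of about $Nh^d$ neighbours, each by about $L_\Xi|\nabla\Phi|/(Nh^d)$, where $L_\Xi$ is the Lipschitz constant of $\Xi$. Its total influence is neither small nor bounded, and arguments that add up absolute values of influences work only for small $L_\Xi$. This reflects a real phenomenon. For each fixed $h$ there is a $\Xi$ for which the system is metastable, even in a quadratic potential (Proposition~\ref{prop:slow}).

We show that a short interaction range can take the place of a weak interaction. A symmetric function of the particles has nearly equal gradients with respect to two nearby particles. Hence pushing the neighbours of a given particle has almost the same effect as giving that particle the sum of the pushes. After this transfer the other particles no longer feel it, and a single discrepancy between two configurations remains a single discrepancy. Mixing is thereby reduced to a problem for one particle in $\R^d$.

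This gives three results. First, the particle system and its Euler scheme are exponentially ergodic at a rate independent of $N$, $h$ and the time step (Theorem~\ref{thm:mix}). Second, their distance from independent copies of \eqref{eq:sde} is polynomially small at all times, with a time-step error of almost first order when $\Xi'$ is Lipschitz (Theorem~\ref{thm:chaos}). Third, the scheme produces $N$ points which, under a coupling, agree with an independent sample from the target except for a polynomially small fraction (Corollary~\ref{cor:target}).

\section{Literature Overview}

Particle systems with a shrinking interaction range go back to Oelschl\"ager \cite{Oel} and to M\'el\'eard and Roelly-Coppoletta \cite{MR}. Jourdain and M\'el\'eard \cite{JM} treated coefficients that depend nonlinearly on the density. Quantitative results include \cite{ORT,HRZ,SHY} and, for the system studied here, \cite{BMhist}. These concern bounded time intervals.

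The closest long-time results are two recent papers. In \cite{BMeq}, Belomestny and Morozova bound the R\'enyi divergence from the stationary product law, uniformly in time, for a different particle system built from annular counts. They assume a radial potential and a small $L_\Xi$. Radial symmetry gives them a rate exponent that does not depend on $d$. Cazacu, Richard and Toma\v sevi\'c \cite{CRT} prove uniform-in-time propagation of chaos for moderate interactions, with a strictly contractive confinement and a convolution kernel that is small in $L^k$, $k>d$. Both papers compare a continuous-time system with a product law, up to an error that does not vanish as $t\to\infty$. Such estimates do not give a mixing time for the particle system.

For fixed interaction kernels, rates independent of $N$ are known under weak interaction, by couplings \cite{Eberle,DEGZ,Mon} and by entropy hierarchies \cite{LL}. Delarue and Tse \cite{DT} obtain uniform weak errors for smooth interactions from stability of the limit. Jourdain and Malrieu \cite{JMal} study the long-time behaviour of rank-based particles for one-dimensional conservation laws. For the limit equation itself, see \cite{BR} for convergence to equilibrium and \cite{BMerg} for an exponential rate when $\Phi$ is quadratic and $L_\Xi$ is small. Table~\ref{tab:lit} compares the closest results.

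\begin{table}[htbp]
\centering\footnotesize
\caption{Results for a shrinking interaction range and an unbounded force.}\label{tab:lit}
\begin{tabularx}{\textwidth}{lXXll}
\toprule
Work & Force & Interaction & Chaos & Mixing time\\
\midrule
\cite{BMhist} & linear growth & local, any strength & $t\le T$ & --\\
\cite{BMeq} & radial & local, small & all $t$, relative to $\pi$ & --\\
\cite{CRT} & strictly contractive & $L^k$ kernel, small & all $t$ & --\\
This paper & Lipschitz, dissipative & local, any strength & all $t$, with time steps & $O(\log N)$\\
\bottomrule
\end{tabularx}
\end{table}

Several ideas below are borrowed. Second-class particles come from attractive lattice systems \cite{Liggett,Rez}, where they are the microscopic form of the $L^1$ contraction for scalar conservation laws \cite{Kruzhkov}. We do not assume attractiveness, and our second-class particle is only approximate. We also use the Hairer--Mattingly proof of Harris' theorem \cite{HM}, an occupation estimate of Krylov type \cite{Krylov}, the Talay--Tubaro decomposition of weak errors \cite{TT}, and Dudley's multiscale bound for empirical measures \cite{Dudley}. The versions we need are proved in the appendices.

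\section{Model, Estimator, and Analytic Assumptions}

Write $\jb y=(1+|y|^2)^{1/2}$. Let $N\ge2$, $0<h\le1$ and $R>0$. Fix $L$ translates of the partition of $\R^d$ into half-open cubes of side $h$. For a finite family $\eta$ of points, let $n_\ell(y,\eta)$ be the number of its points in the cell of the $\ell$th grid that contains $y$. Following \cite{BMhist}, put
\[
r_\ell(y,\eta)=\frac{n_\ell(y,\eta)}{(N-1)h^d},\qquad
b(y,\eta)=-\Xi\Big(\frac1L\sum_{\ell=1}^L r_\ell(y,\eta)\wedge R\Big)\nabla\Phi(y).
\]
The denominator stays the same whatever the size of $\eta$. With $x^{-i}=(x_j)_{j\ne i}$, the particle system and its Euler scheme with step $\tau>0$ are
\begin{align}
\dd X^i_t&=b(X^i_t,X^{-i}_t)\dd t+\sqrt2\dd B^i_t,\label{eq:particles}\\
X^i_{t+\tau}&=X^i_t+\tau\, b(X^i_t,X^{-i}_t)+\sqrt2\,(B^i_{t+\tau}-B^i_t),\qquad i=1,\dots,N.\label{eq:euler}
\end{align}
We let $\tau=0$ stand for \eqref{eq:particles}. In both cases $P_t$ denotes the transition kernel, and when $\tau>0$ all times are multiples of $\tau$.

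\begin{assumption}\label{ass:coef}
We have $0<\kappa\le\Xi\le K$, and $\Xi$ is Lipschitz with constant $L_\Xi$. The gradient $\nabla\Phi$ is Lipschitz, and $y\cdot\nabla\Phi(y)\ge\lambda_\Phi|y|^2-C_\Phi$ for some $\lambda_\Phi,C_\Phi>0$.
\end{assumption}

The drift in \eqref{eq:particles} is then Borel with linear growth, so the equation is weakly well posed and its law on a bounded time interval is absolutely continuous with respect to that of the driftless process. The next assumption is needed only for comparison with \eqref{eq:sde}.

\begin{assumption}\label{ass:dens}
The densities $(p_t)_{t\ge0}$ are the marginals of a weak solution of \eqref{eq:sde}. The density $p_0$ is Lipschitz, and $p_0(y)\le C_0e^{-c_0|y|^2}$ for some $C_0,c_0>0$. The clipping level satisfies $R>\sup_{t\ge0}\|p_t\|_\infty$.
\end{assumption}

The supremum is automatically finite, by Lemma~\ref{lem:density} below.

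\begin{remark}\label{rem:pi}
As in \cite{BMerg}, let $g(r)=\int_1^r(s\Xi(s))^{-1}\dd s$ and $\pi=g^{-1}(\mu_*-\Phi)$, where the constant $\mu_*$ is chosen to give mass one. We have $g^{-1}(u)\le e^{\kappa u}$ for $u\le0$, and $\Phi$ grows quadratically, so $\pi$ has a Gaussian upper bound. Also $\nabla\log\pi=-\Xi(\pi)\nabla\Phi$. Hence $\pi$ is Lipschitz and stationary for \eqref{eq:sde}, and $p_t\equiv\pi$ satisfies Assumption~\ref{ass:dens} whenever $R>\|\pi\|_\infty$.
\end{remark}

The proof of mixing uses two properties of $b$. Define the influence of a particle at $y$ on the point $\eta_j$, and a truncated local density, by
\[
\delta_j(y,\eta)=b(\eta_j,\eta^{-j}\cup y)-b(\eta_j,\eta^{-j}),\qquad
\rho(y,\eta)=1\wedge\frac{\#\{j:|\eta_j-y|\le\sqrt d\,h\}}{Nh^d}.
\]
We call $\eta_j$ a \emph{neighbour} of $y$ if $|\eta_j-y|\le\sqrt d\,h$.

\begin{lemma}\label{lem:structure}
Let Assumption~\ref{ass:coef} hold and $Nh^d\ge1$. There are $0<\lambda\le1\le\Lambda$, depending only on $d,\kappa,K,L_\Xi,\Phi,R$, such that for all $y$ and $\eta$
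\begin{gather}
b(y,\eta)\in\cA(y):=\{\beta\in\R^d:\ |\beta|\le\Lambda\jb y,\ \ y\cdot\beta\le\Lambda-\lambda\jb y^2\},\label{eq:S1}\\
\delta_j(y,\eta)=0\text{ unless $\eta_j$ is a neighbour of $y$},\qquad \sum_j|\delta_j(y,\eta)|\le\Lambda\jb y\rho(y,\eta).\label{eq:S2}
\end{gather}
The set $\cA(y)$ is convex and contains $-s\nabla\Phi(y)$ for all $s\in[\kappa,K]$.
\end{lemma}

\begin{proof}
Only the last bound in \eqref{eq:S2} needs an argument. Let $a=(N-1)h^d\ge Nh^d/2$ and $n=n_\ell(y,\eta)$. On grid $\ell$, adding $y$ affects only the $n$ points in its cell. The changes in their clipped estimates add up to
\[
n\Big(\frac na\wedge R-\frac{n-1}a\wedge R\Big)\le\frac na\1_{\{n-1<aR\}}\le\min\Big\{\frac{2n}{Nh^d},\,R+2\Big\}.
\]
Average over $\ell$, and use that $\Xi$ is Lipschitz and that $|\nabla\Phi|\le C\jb y$ at the neighbours of $y$.
\end{proof}

\section{Main Mixing and Propagation-of-Chaos Theorems}

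Besides $\|\mu-\nu\|_\TV=\sup_S|\mu(S)-\nu(S)|$, we use Ornstein's distance between laws on $(\R^d)^N$,
\[
\bar d(\mu,\nu)=\inf\Big\{\frac1N\,\E\,\#\{i:X^i\ne \tilde X^i\}:\ X\sim\mu,\ \tilde X\sim\nu\Big\}.
\]
If $\mu$ and $\nu$ are exchangeable, symmetrizing a coupling shows that their $k$-particle marginals are within $k\,\bar d(\mu,\nu)$ in total variation. We work in the range
\begin{equation}\label{eq:range}
h\le h_0,\qquad Nh^d\ge a_0,\qquad 0\le\tau\le h.
\end{equation}
For large $N$ it includes every choice of bandwidth with $h\to0$ and $Nh^d\to\infty$. No constant below depends on $N,h,\tau,t,L$ or the positions of the grids.

\begin{theorem}\label{thm:mix}
Under Assumption~\ref{ass:coef} there are $h_0,a_0,c,C>0$, depending only on $d,\lambda,\Lambda$, with the following property. In the range \eqref{eq:range}, $P_t$ has a unique invariant law $\Pi$, and
\begin{equation}\label{eq:mixTV}
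\|P_t(x,\cdot)-\Pi\|_\TV\le C\,(N+|x|^2)\,e^{-ct},\qquad x\in(\R^d)^N .
\end{equation}
Moreover, every exchangeable initial law $\mu$ satisfies
\begin{equation}\label{eq:mixdbar}
\bar d(\mu P_t,\Pi)\le Ce^{-ct}\int\jb{x_1}^{14d+2}\,\mu(\dd x).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:chaos}
Let Assumptions~\ref{ass:coef} and~\ref{ass:dens} hold, fix $\alpha\in(1/2,1)$, and put
\[
\cR=h^{2\alpha}+\frac1{Nh^d}+\tau^\alpha .
\]
There are $h_0,a_0,C>0$ such that, in the range \eqref{eq:range},
\begin{equation}\label{eq:chaos1}
\sup_{t\ge0}\bar d\big(p_0^{\otimes N}P_t,\;p_t^{\otimes N}\big)\le C\sqrt{\cR}.
\end{equation}
If in addition $\Xi$ has a Lipschitz derivative on $[0,R]$, then
\begin{equation}\label{eq:chaos2}
\sup_{t\ge0}\bar d\big(p_0^{\otimes N}P_t,\;p_t^{\otimes N}\big)\le C\big(\cR+N^{-1/2}\big).
\end{equation}
\end{theorem}

We refer to the additional hypothesis in \eqref{eq:chaos2} as the \emph{smooth case}.

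\begin{corollary}\label{cor:rate}
In Theorem~\ref{thm:chaos} take $h=N^{-1/(d+2)}$ and $\tau\le h^2$. Let $P^{N,k}_t$ be the $k$-particle marginal of $p_0^{\otimes N}P_t$. For large $N$ and all $k\le N$,
\[
\sup_{t\ge0}\|P_t^{N,k}-p_t^{\otimes k}\|_\TV\le C_\vartheta\,kN^{-\vartheta}.
\]
This holds for every $\vartheta<1/(d+2)$, and in the smooth case for every $\vartheta<\min\{1/2,\,2/(d+2)\}$.
\end{corollary}

For comparison, the total variation bound of \cite{BMhist} is $C_T\sqrt k\,N^{-1/(d+2)}$ up to logarithms, for $\tau=0$ and $t\le T$. That paper also bounds relative entropy, which we do not.

\begin{corollary}\label{cor:equil}
Let Assumption~\ref{ass:coef} hold and $R>\|\pi\|_\infty$. Then the right-hand side of \eqref{eq:chaos1}, and in the smooth case that of \eqref{eq:chaos2}, also bounds $\bar d(\Pi,\pi^{\otimes N})$ in a range \eqref{eq:range}. Furthermore, every solution as in Assumption~\ref{ass:dens} satisfies $\|p_t-\pi\|_\TV\le Ce^{-ct}$.
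\end{corollary}

\paragraph{Proof Strategy.}
Let $u=P_tF$ with $F$ symmetric, and write a configuration as $(y,\eta)$. If $\mathcal L_0$ is the generator of the system $\eta$ with the particle $y$ removed, the backward equation reads formally
\[
\partial_tu=\mathcal L_0u+\Delta_yu+\Big(b+\sum_j\delta_j\Big)\cdot\nabla_yu+\sum_j\delta_j\cdot(\nabla_{\eta_j}u-\nabla_yu).
\]
The first three terms describe a second-class particle moving in an autonomous environment. Its drift is a microscopic version of $-(r\Xi)'(p)\nabla\Phi$, the drift of the linearized Fokker--Planck equation. The last term is small, because $\nabla_{\eta_j}u=\nabla_yu$ when $\eta_j=y$, and the gradients are H\"older continuous uniformly in $N$.

Two difficulties remain. Since $(r\Xi)'$ may be negative, the second-class particle can be pushed outwards. This happens only in crowded regions, where it spends little time. Also, the force is unbounded, so the last term is not small far from the origin. We absorb it there into the decay of a Lyapunov function of the environment. The whole argument is run for the Euler scheme, and continuous time follows as $\tau\to0$.

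Once $u$ is controlled, Theorem~\ref{thm:chaos} requires estimates only under the product law $p_t^{\otimes N}$. They use the next lemma, proved in Appendix~\ref{app:proofs}. We write $|f|_\alpha(y)$ for the $C^\alpha$ norm of $f$ on the unit ball centred at $y$.

\begin{lemma}\label{lem:density}
Let Assumptions~\ref{ass:coef} and~\ref{ass:dens} hold, apart from the condition on $R$. For every $\alpha\in(0,1)$ there are $\gamma\in(0,1/16]$ and $C$ such that, for all $s,t\ge0$ and $y\in\R^d$,
\[
|p_t|_\alpha(y)\le Ce^{-\gamma|y|^2},\qquad |p_t(y)-p_s(y)|\le C|t-s|^{\alpha/2}e^{-\gamma|y|^2}.
\]
\end{lemma}

\section{Verification and Sharpness for Ornstein--Uhlenbeck Models}

A quadratic potential satisfies Assumption~\ref{ass:coef}, so Theorem~\ref{thm:mix} holds for the density-dependent Ornstein--Uhlenbeck model with any $L_\Xi$ and any ratio $K/\kappa$. The order $\log N$ cannot be improved. Indeed, take $d=1$, $\Xi\equiv1$, $\Phi(y)=y^2/2$ and $x=(1,\dots,1)$. The empirical mean at time $t$ is $e^{-t}$ plus a centred Gaussian of variance at most $1/N$, so the law is far from equilibrium as long as $e^{-t}\sqrt N$ is large.

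The next result shows that $h_0$ must depend on $\Xi$.

\begin{proposition}\label{prop:slow}
Let $d=L=1$, $\tau=0$ and $\Phi(y)=y^2/2$. Fix $h\in(0,1]$ and $R\ge1/h$, and let $I=[-h/2,h/2)$ be a cell. There are a function $\Xi$ satisfying Assumption~\ref{ass:coef} and laws $\nu_\pm$ with Gaussian tails such that, for all $N$ and $t$,
\[
\|\nu_+^{\otimes N}P_t-\nu_-^{\otimes N}P_t\|_\TV\ge1-C_h(1+t)e^{-c_hN}.
\]
\end{proposition}

\begin{proof}
Let $\Xi=1/4$ on $[0,1/(2h)]$ and $\Xi=K$ on $[2/(3h),\infty)$, with linear interpolation. Let $Z_-$ be the stationary diffusion with drift $-y/4$. Let $Z_+$ be the stationary diffusion with drift $-Ky$ on $I$ and $-y/4$ elsewhere. Call their marginals $\nu_-$ and $\nu_+$. The density of $\nu_+$ is proportional to $e^{-K(y^2-h^2/4)/2}$ on $I$ and to $e^{-(y^2-h^2/4)/8}$ elsewhere, so $\nu_+(I)>0.9$ for large $K$. Since $\nu_-=\mathcal N(0,4)$, the cells can be grouped into finitely many intervals of $\nu_-$-mass below $1/4$.

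For large $N$, the particles move as independent copies of $Z_+$ while at least $4N/5$ of them lie in $I$. They move as independent copies of $Z_-$ while none of the intervals holds more than $N/2$ of them. By path continuity there is $s>0$ such that, during $[0,s]$, $Z_+$ stays in $I$ with probability above $0.85$, and $Z_-$ visits any given interval with probability below $1/3$. Apply Hoeffding's inequality and a union bound over time intervals of length $s$. Each of the two situations then persists up to time $t$ with probability at least $1-C_h(1+t)e^{-c_hN}$. The two situations are mutually exclusive.
\end{proof}

For the same $\Xi$, $\Phi$ and $R$, reducing the bandwidth to a sufficiently small constant therefore takes the mixing time from exponential to logarithmic in $N$.

\section{Euler Particle Scheme and Scalability}

Let $\pi_\star=e^{-V}$ be a normalized target density. As observed in \cite{BMhist}, the potential that makes $\pi_\star$ stationary is $\Phi=-g(\pi_\star)$, that is, $\nabla\Phi=\nabla V/\Xi(\pi_\star)$.

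\begin{corollary}\label{cor:target}
Let $d\ge2$. Suppose that $\Xi$ and $V$ (in place of $\Phi$) satisfy Assumption~\ref{ass:coef}, that $R>\|\pi_\star\|_\infty$, and that we are in the smooth case. Run \eqref{eq:euler} with $\Phi=-g(\pi_\star)$, $h=N^{-1/(d+2)}$ and $\tau=h^2$, starting all particles at the origin. For every $\vartheta<2/(d+2)$ there is $C$ such that, for large $N$,
\[
\bar d\big(\mathcal L(X_{n\tau}),\pi_\star^{\otimes N}\big)\le CN^{-\vartheta}\qquad\text{for all }n\ge CN^{2/(d+2)}\log N .
\]
\end{corollary}

With the hashing implementation of \cite{BMhist}, one step has expected cost $O(dLN)$. For fixed $d$ and $L$, accuracy $\epsilon$ in $\bar d$ therefore costs $\epsilon^{-1-o(1)}$ operations per output point, with $N=\epsilon^{-(d+2)/2-o(1)}$ points. The scheme needs neither randomized time steps nor a truncated force.

\section{Conclusion}

At small bandwidth, the histogram particle system mixes in time $O(\log N)$ at any interaction strength. It approximates \eqref{eq:sde} uniformly in time, and both statements hold for the Euler scheme. Our constants come from a Harris argument and may depend badly on $d$, $\Xi$ and $\Phi$. We do not claim that the rates in Theorem~\ref{thm:chaos} are optimal. It remains open whether $\Pi$ satisfies a logarithmic Sobolev inequality uniformly in $N$ and $h$.

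\appendix

\section{Weighted Regularity of the Particle Semigroup}\label{app:reg}

In this appendix $0<\tau\le h$ and $t_n=n\tau$. We use only \eqref{eq:S1}, \eqref{eq:S2}, and the fact that $b(y,\eta)$ is Borel and symmetric in $\eta$. Let $H_t=e^{t\Delta}$ be the heat semigroup. A superscript indicates the variables on which it acts, when these are not all of them. The Euler operator is
\[
\sQ F=(H_\tau F)\circ T,\qquad T(x)=\big(x_i+\tau b(x_i,x^{-i})\big)_{i\le N}.
\]
Write $x=(y,\eta)$ with $y=x_1$ and $\eta=(x_2,\dots,x_N)$. Let $\sQ_0$ and $T_0$ be the corresponding objects for the $N-1$ particles $\eta$ alone, with the same function $b$. With $\delta=(\delta_j)_j$ we have
\[
T(y,\eta)=\big(y+\tau b(y,\eta),\;T_0\eta+\tau\delta(y,\eta)\big).
\]

Let $\cF$ be the class of symmetric Borel functions on $(\R^d)^N$ that change by at most $1$ when one particle is moved. They are bounded. For $F\in\cF$ put $u_n=\sQ^nF$, and for $n\ge1$ put $v_n=H_\tau u_{n-1}$. These functions are symmetric, $v_n$ is smooth, and $u_n=v_n\circ T$. Define $f_n$ by
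\begin{equation}\label{eq:deff}
u_n(y,\eta)=v_n(y,T_0\eta)+\tau f_n(y,\eta).
\end{equation}

Our weights depend on a small parameter $\eps\in(0,1)$ and a large parameter $A\ge1$:
\[
\psi(y)=\frac{\eps\jb y^{14d+2}}{\jb y^{14d}+N/A},\qquad \Psi(\eta)=\sum_j\psi(\eta_j),
\]
\[
U_\theta(y)=\jb y^2+e^{\theta(\psi(y)-1/h)},\qquad W_\theta(\eta)=1+e^{\theta(\Psi(\eta)-A)}.
\]
Set $\sigma=\lambda/16$ and $\theta_\pm=1\pm\sigma\tau$. We write $U,W$ for $\theta=1$ and $U_\pm,W_\pm$ for $\theta=\theta_\pm$. Note that $U_-\le2U\le4U_+$, and likewise for $W$.

The parameters are chosen in the order $\eps$, then $A$, then $h_0$ and $a_0$. In particular we may assume $A\le\min\{N,1/h\}$, so that $\tau A\le1$. \emph{In this appendix, constants may depend on $d,\lambda,\Lambda,\eps$, but not on $A$.}

\begin{theorem}\label{thm:reg}
For every sufficiently small $\eps$ one can choose $A,h_0,a_0$, a rate $c\in(0,1]$ and constants $C_2,C_3,C$ such that the following holds in the range \eqref{eq:range}. For all $F\in\cF$ and $n\ge1$,
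\begin{align}
|u_n(y,\eta)-u_n(y',\eta)|&\le C_2e^{-ct_n}\big(U(y)+U(y')\big)W(\eta),\label{eq:osc}\\
|\nabla_yv_n(y,\eta)|&\le t_n^{-1/2}\1_{\{t_n\le1\}}+C_3e^{-ct_n}\jb yU_+(y)W_+(\eta),\label{eq:grad}\\
|f_n(y,\eta)|&\le C\jb yt_n^{-1/2}\1_{\{t_n\le1\}}+CC_3e^{-ct_n}\jb y^2e^{\tau\jb y^2}U(y)W(\eta).\label{eq:f}
\end{align}
Moreover, let $\alpha\in(0,1)$ and $\phi_\alpha(t)=(1+t^{-(1+\alpha)/2})e^{-ct}$. If $|y-y'|\le1/(2\jb y)$, then
\begin{equation}\label{eq:holder}
|\nabla_yv_n(y,\eta)-\nabla_yv_n(y',\eta)|\le C_\alpha\phi_\alpha(t_n)|y-y'|^\alpha\jb y^2U_+(y)W_+(\eta).
\end{equation}
\end{theorem}

By symmetry, \eqref{eq:grad} and \eqref{eq:holder} apply to the gradient in any coordinate $z_j$ of a configuration $z$, with the weight
\[
\omega_j(z)=U_+(z_j)W_+(z^{-j}).
\]
The proof is preceded by four lemmas. We first record that $\psi(y)/\jb y^2$ increases with $|y|$ and that, with $C=C(d)$,
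\begin{equation}\label{eq:psi}
\frac12\le\frac{\psi(y)}{\eps\jb y^2\min\{1,A\jb y^{14d}/N\}}\le1,\qquad
|\nabla\psi|\le\frac{C\psi}{\jb y},\qquad|\nabla^2\psi|\le\frac{C\psi}{\jb y^2}.
\end{equation}
Hence $|\nabla\psi|^2\le C\eps\psi$, $|\nabla\psi|\le C\eps\jb y$ and $|\nabla^2\psi|\le C\eps$. Also, $\psi(y')$ is comparable to $\psi(y)$ when $|y-y'|\le\jb y/2$.

\begin{lemma}\label{lem:weights}
For small $\eps$ and $h_0$, the following hold with constants independent of $\eps$ as well.
\begin{enumerate}
\item[(a)] For $\theta\in[1,2]$ and $\beta\in\cA(y)$,
\[
H_\tau e^{\theta\psi}\le e^{(\theta+\sigma\tau)\psi+\sigma\tau A/N},\qquad \psi(y+\tau\beta)\le(1-8\sigma\tau)\psi(y)+\sigma\tau A/N .
\]
Consequently $\sQ e^{\theta\Psi}\le\exp\{\theta\Psi-3\theta\sigma\tau(2\Psi-A)\}$, and the same holds for $\sQ_0$.
\item[(b)] We have $H_\tau W\le2W_+$. With $D=\Psi W_-\1_{\{\Psi\ge2A\}}$,
\[
\sQ_0W\le(1+\tau Ae^{-A/2})W-\tfrac14\sigma\tau D .
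\]
\item[(c)] Let $x=(y,\eta)$ and $z_i\in x_i+\tau\cA(x_i)$ for all $i$. If $j=1$, or if $x_j$ is a neighbour of $y$, then $\omega_j(z)\le CU(y)W_-(\eta)$. For arbitrary $z$ and $j$, moving one coordinate $z_i$ by a distance $r\le\jb{z_i}/2$ multiplies $\omega_j(z)$ by at most $Ce^{C\eps\jb{z_i}r}$.
\item[(d)] If $t\le\tau+\jb y^{-2}$, then $U(y+\sqrt{2t}\,\xi)\le Ce^{|\xi|^2/8}U_+(y)$ for all $\xi\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\theta\in[1,3]$, \eqref{eq:psi} gives
\[
e^{-\theta\psi}\Delta e^{\theta\psi}\le C(\jb y^{-2}+\eps)\psi\le\sigma\psi+\sigma A/N .
\]
For the last step, $C(\jb y^{-2}+\eps)\le\sigma$ outside a fixed ball, and $\psi\le C\eps A/N$ inside it. So $\exp\{(\theta+\sigma t)\psi+\sigma tA/N\}$ is a positive supersolution of the heat equation for $\theta\in[1,2]$ and $t\le1$. It\^o's formula and Fatou's lemma give the first bound.

For small $\tau$ and $\beta\in\cA(y)$,
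\begin{equation}\label{eq:step}
\jb{y+\tau\beta}^2\le(1-\lambda\tau)\jb y^2+2\Lambda\tau .
\end{equation}
If $\jb y^2\ge4\Lambda/\lambda$, the right side is at most $(1-8\sigma\tau)\jb y^2$, and the second bound follows from the monotonicity of $\psi/\jb\cdot^2$. Otherwise it follows because $\psi+|\nabla\psi|\le C\eps A/N$ near $y$. Combining the two bounds and multiplying over at most $N$ particles gives $\sQ e^{\theta\Psi}\le\exp\{\theta[(1-7\sigma\tau)\Psi+3\sigma\tau A]\}$.

(b) By (a), $H_\tau W\le1+e^{\theta_+(\Psi-A)+2\sigma\tau A}\le2W_+$, and
\[
\sQ_0W-W\le e^{\Psi-A}\big(e^{-3\sigma\tau(2\Psi-A)}-1\big).
\]
The right side is at most $\tau Ae^{-A/2}$ if $\Psi\le A/2$, and is negative otherwise. If $\Psi\ge2A$, it is at most
\[
e^{\Psi-A}\big(e^{-\sigma\tau(\Psi-A)}-1\big)\le-\sigma\tau(\Psi-A)e^{\theta_-(\Psi-A)}\le-\tfrac14\sigma\tau\Psi W_- .
\]

(c) The second assertion follows from $|\nabla\psi|\le C\eps\jb\cdot$. For the first, (a) and $\theta_+(1-8\sigma\tau)\le\theta_-$ give $\omega_j(z)\le CU_-(x_j)W_-(x^{-j})$. It remains to compare this product with $U_-(x_1)W_-(x^{-1})$ when $x_j$ is a neighbour of $x_1$.

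Suppose that $e^{\theta_-(\psi(x_i)-1/h)}\ge\jb{x_i}^2$ for both $i=1$ and $i=j$. Then both values $\psi(x_i)$ are at least $1/h\ge A$. So both products lie between $1$ and $4$ times $e^{\theta_-(\Psi(x)-A-1/h)}$.

Otherwise one of the two indices satisfies $\psi(x_i)\le1/h+4\log\jb{x_i}$, so that $\psi(x_i)\le2/h$ or $\psi(x_i)\le8\log\jb{x_i}$. In either case \eqref{eq:psi} gives $|\nabla\psi|\le Ch^{-1/2}$ on the segment $[x_1,x_j]$. Hence $|\psi(x_1)-\psi(x_j)|\le C$, and the two products are comparable factor by factor.

(d) By Taylor's formula and Young's inequality,
\[
\psi(y+\sqrt{2t}\,\xi)\le\psi(y)+Ct|\nabla\psi(y)|^2+|\xi|^2/8\le\theta_+\psi(y)+C+|\xi|^2/8 .
\]
Now use $\tau/h\le1$ and $\jb{y+\sqrt{2t}\,\xi}\le C\jb y\jb\xi$.
\end{proof}

We transfer the influences $\delta_j$ to the particle $y$ only on a good set. Put
\[
M=h^{-1/12},\qquad \cG=\{(y,\eta):\jb y\le M,\ \Psi(\eta)\le2A\jb y^2\},\qquad b^*=\1_\cG\sum_j\delta_j .
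\]
The second-class particle has drift $b+b^*$.

\begin{lemma}\label{lem:good}
Given $\eps$ and $A$, let $h_0$ be small and $a_0$ large. Then $\|\jb\cdot\, b^*(\cdot,\eta)\|_{L^{2d}(\R^d)}\le C$ for every $\eta$, and
\begin{equation}\label{eq:bad}
\jb y^2\rho(y,\eta)\le A^{-1}\big(2+\Psi(\eta)\1_{\{\Psi(\eta)\ge2A\}}\big)\qquad\text{for }(y,\eta)\notin\cG .
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the set of $j$ with $\jb{\eta_j}\le2M$ and $\Psi(\eta)\le8A\jb{\eta_j}^2$. If $(y,\eta)\in\cG$, all neighbours of $y$ have their index in $S$. By \eqref{eq:S2} and $\rho^{2d}\le\rho$,
\[
\int\big(\jb y|b^*|\big)^{2d}\dd y\le C\int\1_\cG\jb y^{4d}\rho\dd y\le\frac CN\sum_{j\in S}\jb{\eta_j}^{4d}.
\]
For $j\in S$ we have $A\jb{\eta_j}^{4d}\le2^{4d}Ah^{-d}\le N$ when $a_0$ is large. So \eqref{eq:psi} gives
\[
\psi(\eta_j)\ge\frac{\eps A}{2N}\jb{\eta_j}^{4d+2}\ge\frac{\eps\Psi(\eta)}{16N}\jb{\eta_j}^{4d}.
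\]
Summing over $S$ and dividing by $\Psi(\eta)>0$ yields $N^{-1}\sum_{j\in S}\jb{\eta_j}^{4d}\le16/\eps$.

If $\Psi(\eta)>2A\jb y^2$, then \eqref{eq:bad} follows from $\rho\le1$. If $\jb y>M$, keep only the neighbours of $y$ in the sum $\Psi(\eta)$. By \eqref{eq:psi},
\[
\Psi(\eta)\ge C^{-1}\jb y^2\rho\,\min\{Nh^d,\,Ah^{-d/6}\}\ge A^2\jb y^2\rho
\]
for small $h_0$ and large $a_0$. This also implies \eqref{eq:bad}.
\end{proof}

Part (a) of the next lemma is the computation behind Harris' theorem in \cite{HM}.

\begin{lemma}\label{lem:harris}
Let $\nu,\nu'$ be probability measures.
\begin{enumerate}
\item[(a)] Given $q,c'\in(0,1)$ and $C'>0$, there are $s>0$ and $\bar q<1$, depending only on these numbers, with the following property. Let $V\ge0$ be a function and $w\ge0$ a number with $\nu(V)+\nu'(V)\le qw+C'$. If $w\le2C'/(1-q)$, suppose also that $\|\nu-\nu'\|_\TV\le1-c'$. Then $\int(1+sV)\dd|\nu-\nu'|\le\bar q(2+sw)$.
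\item[(b)] If $\Ent(\Gamma\mid\nu)\le C'$ and $\Ent(\Gamma\mid\nu')\le C'$ for some probability measure $\Gamma$, then $\|\nu-\nu'\|_\TV\le1-e^{-2C'}/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $s=c'/C'$. The integral is at most $2\|\nu-\nu'\|_\TV+s(qw+C')$. If $w\le2C'/(1-q)$, this is at most $2-c'+qsw$. Otherwise it is at most $2+\frac{1+q}2sw$, and $sw\ge2c'$. Both cases give the claim.

(b) By data processing, $\Gamma(S)\log(1/\nu(S))\le C'+\log2$, and similarly for $\nu'$. So $\nu$ and $\nu'$ both give mass at least $e^{-2C'}/4$ to any set with $\Gamma(S)\ge1/2$. Every set or its complement is of this kind.
\end{proof}

\begin{lemma}\label{lem:second}
For an arbitrary sequence of configurations $\eta^0,\eta^1,\dots$, let $\beta_l=(b+b^*)(\cdot,\eta^l)$ and $\sK_lf(y)=H_\tau f(y+\tau\beta_l(y))$. There are $C_1$ and $c\in(0,1]$, independent of $A$ and of the sequence, such that $|f|\le U$ implies
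\[
|\sK_0\cdots\sK_{n-1}f(y)-\sK_0\cdots\sK_{n-1}f(y')|\le C_1e^{-3ct_n}\big(U(y)+U(y')\big),\qquad n\ge0 .
\]
\end{lemma}

\begin{proof}
Let $m=\lceil1/\tau\rceil$, and let $(Y_l)$ be the chain with kernels $\sK_l$ started at $y$. Since $|\beta_l|\le2\Lambda\jb\cdot$, we have $\E\jb{Y_l}^2\le C\jb y^2$ for $l\le m$.

Put $q_l=\jb\cdot|b^*(\cdot,\eta^l)|$. By Lemma~\ref{lem:good} and H\"older's inequality, $\|H_tq_l\|_\infty\le Ct^{-1/4}$ and $\|\nabla H_tq_l\|_\infty\le Ct^{-3/4}$. Telescoping $\E H_{t_l-t_j}q_l(Y_j)$ in $j$ gives, for $1\le l\le m$,
\[
\E q_l(Y_l)\le Ct_l^{-1/4}+C\tau\sum_{j<l}(t_l-t_j)^{-3/4}\,\E|\beta_j(Y_j)|\le C\big(t_l^{-1/4}+\jb y\big).
\]
Also $\tau q_0\le\Lambda\tau M^2\le\Lambda$. By \eqref{eq:S1},
\[
\E\jb{Y_{l+1}}^2\le(1-\lambda\tau)\E\jb{Y_l}^2+C\tau+2\tau\E q_l(Y_l).
\]
Hence $\E\jb{Y_m}^2\le e^{-\lambda}\jb y^2+C\jb y\le e^{-\lambda/2}\jb y^2+C$.

Next consider the other part of $U$, namely $E=e^{\psi-1/h}$. If $\psi(y)\ge1/(2h)$, then $\jb y>M$, so $b^*=0$ and Lemma~\ref{lem:weights}(a) gives $\sK_lE(y)\le(1-\tau)E(y)$. If $\psi(y)<1/(2h)$, the heat bound in that lemma and $\psi(y+\tau\beta_l(y))\le(1+C\tau)\psi(y)$ give $\sK_lE(y)\le(1+C\tau/h)E(y)$, while $E(y)\le e^{-1/(2h)}$. In both cases $\sK_lE\le(1-\tau)E+C\tau$. Altogether,
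\begin{equation}\label{eq:lyap}
\E U(Y_m)\le e^{-\lambda/2}U(y)+C,\qquad \E U(Y_l)\le CU(y)\quad(l\le m).
\end{equation}

Let $Z_l=(1-l/m)y+\sqrt2B_{t_l}$. The law $\Gamma=\mathcal N(0,2t_mI)$ of $Z_m$ does not depend on $y$. By data processing and the chain rule for entropy,
\begin{equation}\label{eq:entropy}
\Ent\big(\Gamma\mid\mathcal L(Y_m)\big)\le\frac\tau4\sum_{l<m}\E\big|y/t_m+\beta_l(Z_l)\big|^2\le C\jb y^2 .
\end{equation}
By \eqref{eq:lyap}, \eqref{eq:entropy} and Lemma~\ref{lem:harris}(b), Lemma~\ref{lem:harris}(a) applies to the laws of $Y_m$ started from $y$ and $y'$, with $V=U$ and $w=U(y)+U(y')$.

Consider the seminorm $\sup_{y,y'}|f(y)-f(y')|/(2+sU(y)+sU(y'))$. If it is at most $1$, then $|f-a|\le1+sU$ for the constant $a=\inf(f+1+sU)$. So each block of $m$ consecutive kernels contracts the seminorm by the factor $\bar q$. An incomplete block is handled by the second bound in \eqref{eq:lyap}. Since $t_m\le2$, the lemma follows.
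\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Take $c$ and $C_1$ from Lemma~\ref{lem:second}, and set $C_2=C_1+1$. Then \eqref{eq:osc} holds for $n=0$. We argue by induction on $n$.

\emph{Step 1: \eqref{eq:grad} implies \eqref{eq:f} at the same index.} By \eqref{eq:deff},
\[
f_n(y,\eta)=\int_0^1\Big(b\cdot\nabla_1v_n+\sum_j\delta_j\cdot\nabla_jv_n\Big)(y+s\tau b,\;T_0\eta+s\tau\delta)\dd s,
\]
where $b$ and $\delta$ are evaluated at $(y,\eta)$. By convexity, the $j$th coordinate of the argument lies in $x_j+\tau\cA(x_j)$ for $j\ge2$. The first coordinate is within $\tau\Lambda\jb y$ of $y+\tau b$. By Lemma~\ref{lem:weights}(c), and since $\eps$ is small, the weights that occur are at most $Ce^{\tau\jb y^2}U(y)W(\eta)$. As $|b|+\sum_j|\delta_j|\le2\Lambda\jb y$, we obtain \eqref{eq:f}, with $C$ independent of $C_3$.

\emph{Step 2: \eqref{eq:grad} and \eqref{eq:holder} at index $n$.} Assume \eqref{eq:osc} and \eqref{eq:f} at all smaller indices. Equation \eqref{eq:deff} says $u_l=H^y_\tau\sQ_0u_{l-1}+\tau f_l$. Iterating it gives, for $1\le m\le n$,
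\begin{equation}\label{eq:duhamel}
v_n=H^y_{t_m}H^\eta_\tau\sQ_0^{m-1}u_{n-m}+\tau\sum_{l=1}^{m-1}H^y_{t_l}H^\eta_\tau\sQ_0^{l-1}f_{n-l}.
\end{equation}
Fix $y$ and a constant $r_0\le1/2$ to be chosen. Take $m=\min\{n,\lceil r_0^2/(\tau\jb y^2)\rceil\}$. Then $t_{m-1}\le r_0^2\jb y^{-2}$ and $t_m\le1$, and the sum in \eqref{eq:duhamel} is empty unless $\tau\jb y^2\le1$. By Lemma~\ref{lem:weights}(b), $H_\tau\sQ_0^{l-1}W\le CW_+$ for $l\le m$. Differentiating the Gaussian kernel shows that
\begin{equation}\label{eq:heat}
|f(y+\sqrt{2t}\,\xi)|\le e^{|\xi|^2/4}\ \text{ for all }\xi\quad\Longrightarrow\quad|\nabla^iH_tf(y)|\le Ct^{-i/2},\quad i=1,2 .
\end{equation}

If $m=n$, the first term of \eqref{eq:duhamel} is $H^y_{t_n}$ applied to a function with oscillation at most $1$ in $y$. Its gradient is then at most $t_n^{-1/2}$, and $t_n\le1$.

If $m<n$, then $t_m\ge r_0^2\jb y^{-2}$. Subtract from $u_{n-m}$ its value at the fixed point $y$, which is a function of $\eta$ only. Then \eqref{eq:osc}, Lemma~\ref{lem:weights}(d) and \eqref{eq:heat} bound the gradient of the first term by $CC_2r_0^{-1}e^{-ct_n}\jb yU_+(y)W_+(\eta)$.

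In the sum, $\tau\jb y^2\le1$ gives $\exp\{\tau\jb{y+\sqrt{2t_l}\,\xi}^2\}\le Ce^{|\xi|^2/16}$. By \eqref{eq:f}, Lemma~\ref{lem:weights}(d) and \eqref{eq:heat}, the gradient of the sum is at most
\[
C\tau\sum_{l=1}^{m-1}t_l^{-1/2}\Big(\jb yt_{n-l}^{-1/2}\1_{\{t_n\le2\}}+C_3e^{-ct_n}\jb y^2U_+W_+\Big)\le C(1+r_0C_3)e^{-ct_n}\jb yU_+W_+ .
\]
Choose $r_0$ with $Cr_0\le1/2$, and then $C_3=2C(1+C_2/r_0)$. This proves \eqref{eq:grad}, and neither constant depends on $n$ or $A$.

For \eqref{eq:holder}, use \eqref{eq:duhamel} with the same $m$ at every point of the segment $[y,y']$. There $\jb\cdot$ and $U_+$ are comparable to their values at $y$, and Lemma~\ref{lem:weights}(d) still applies because $r_0\le1/2$. Interpolating between $i=1$ and $i=2$ in \eqref{eq:heat} replaces each factor $t_l^{-1/2}$, $l\le m$, by $C|y-y'|^\alpha t_l^{-(1+\alpha)/2}$. Finally,
\[
\tau\sum_{l<m}t_l^{-(1+\alpha)/2}\le C_\alpha,\qquad \tau\sum_{l<m}t_l^{-(1+\alpha)/2}t_{n-l}^{-1/2}\le C_\alpha t_n^{-\alpha/2},
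\]
and \eqref{eq:holder} follows. From now on $C$ may depend on $C_2$ and $C_3$.

\emph{Step 3: comparison with the second-class particle.} Define $\cE_n$ by
\begin{equation}\label{eq:defE}
u_n(y,\eta)=v_n\big(y+\tau(b+b^*),\;T_0\eta\big)+\tau\cE_n(y,\eta).
\end{equation}
Let $z(s)=(y+\tau b+(1-s)\tau b^*,\;T_0\eta+s\tau\delta)$. Differentiating $v_n(z(s))$ gives
\[
\cE_n=\int_0^1\sum_j\delta_j\cdot\big(\nabla_jv_n-\1_\cG(y,\eta)\nabla_1v_n\big)(z(s))\dd s .
\]
With $\phi=\phi_{1/2}$, we claim that
\begin{equation}\label{eq:E}
|\cE_n(y,\eta)|\le CU(y)\Big[\big(h^{1/12}+A^{-1}\big)\phi(t_n)W(\eta)+A^{-1}e^{-ct_n}D(\eta)\Big].
\end{equation}

Off $\cG$ we have $b^*=0$. By \eqref{eq:S2}, \eqref{eq:grad} and Lemma~\ref{lem:weights}(c),
\[
|\cE_n|\le C\jb y^2\rho\,\Big(t_n^{-1/2}\1_{\{t_n\le1\}}+e^{-ct_n}U(y)W_-(\eta)\Big).
\]
Now \eqref{eq:E} follows from \eqref{eq:bad} and $\Psi\1_{\{\Psi\ge2A\}}\le2W$.

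On $\cG$, fix $s$ and a neighbour $x_j$ of $y$. Put $a=z_1(s)$ and $a'=z_j(s)$, so that $|a-a'|\le ChM$. Let $\mathsf v$ be $v_n$ as a function of these two coordinates, with the others frozen. It is symmetric. Set $r=h^{2/3}$ and $\Theta=\phi(t_n)U(y)W(\eta)$. For small $h_0$, both $hM/r$ and $rM$ are small. When both arguments of $\mathsf v$ are within $2r$ of $a$, Lemma~\ref{lem:weights}(c) bounds $\omega_1$ and $\omega_j$ by $CU(y)W(\eta)$. On this set each partial gradient of $\mathsf v$ is therefore bounded by $CM\Theta$, and is $\frac12$-H\"older in its own variable with constant $CM^2\Theta$. For a unit vector $w$ we get
\[
r\,w\cdot(\nabla_{a'}\mathsf v-\nabla_a\mathsf v)(a,a')=\mathsf v(a,a'+rw)-\mathsf v(a+rw,a')+O(r^{3/2}M^2\Theta).
\]
By symmetry, $\mathsf v(a,a'+rw)=\mathsf v(a'+rw,a)$. This differs from $\mathsf v(a+rw,a')$ by at most $C|a-a'|M\Theta\le ChM^2\Theta$. Thus
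\[
|\nabla_jv_n-\nabla_1v_n|(z(s))\le C(r^{1/2}+h/r)M^2\Theta\le Ch^{1/3}M^2\Theta .
\]
Since $\sum_j|\delta_j|\le\Lambda M$ and $h^{1/3}M^3=h^{1/12}$, the claim \eqref{eq:E} is proved.

\emph{Step 4: \eqref{eq:osc} at index $n$.} Let $(\eta^l)$ be the Markov chain with kernel $\sQ_0$ started at $\eta$. Let $\sK_l$ be the kernels of Lemma~\ref{lem:second} along its path. Iterating \eqref{eq:defE} and conditioning on that path gives
\[
u_n(\cdot,\eta)=\E\Big[\sK_0\cdots\sK_{n-1}F(\cdot,\eta^n)+\tau\sum_{l=0}^{n-1}\sK_0\cdots\sK_{l-1}\cE_{n-l}(\cdot,\eta^l)\Big].
\]
Take $A$ so large that $Ae^{-A/2}\le c$. Lemma~\ref{lem:weights}(b) then yields
\[
\E W(\eta^l)\le e^{ct_l}W(\eta),\qquad\tau\sum_{l\ge0}e^{-ct_l}\E D(\eta^l)\le CW(\eta).
\]
Apply Lemma~\ref{lem:second} path by path, using $|F(\cdot,\eta^n)-F(0,\eta^n)|\le1\le U$ and \eqref{eq:E} at the indices $1,\dots,n$. Since $\tau\sum_{l<n}e^{-2ct_l}\phi(t_{n-l})\le Ce^{-ct_n}$, we obtain
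\[
|u_n(y,\eta)-u_n(y',\eta)|\le\Big(C_1+C\big(h^{1/12}+A^{-1}\big)\Big)e^{-ct_n}\big(U(y)+U(y')\big)W(\eta).
\]
Here $C$ depends on neither $A$ nor $n$. Choose $A$, and then $h_0$, so that $C(h_0^{1/12}+A^{-1})\le1$. This gives \eqref{eq:osc} and closes the induction.
\end{proof}

\section{Proofs of Main Text Results}\label{app:proofs}

From now on constants may depend on $A$. We use two general facts.

First, the Hamming metric is lower semicontinuous. By Kantorovich--Rubinstein duality \cite[Theorem~1.14]{Villani}, the transport cost for this metric is the supremum of $\mu(F)-\nu(F)$ over functions $F$ that are $1$-Lipschitz for it. Symmetrizing $F$ gives
\begin{equation}\label{eq:dual}
N\bar d(\mu,\nu)=\sup_{F\in\cF}|\mu(F)-\nu(F)|\qquad\text{for exchangeable }\mu,\nu .
\end{equation}

Second, fix $N,h,x,t$. As $n\to\infty$, the law at time $t$ of the Euler scheme with $\tau=t/n$ converges in total variation to that of \eqref{eq:particles}. To see this, let $\mathbf b$ be the full drift and let $X$ solve \eqref{eq:particles}. By Girsanov's theorem and localization, as in \cite[Lemma~4.1]{BMhist}, the entropy of the diffusion law relative to the Euler law is at most
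\[
\frac14\,\E\int_0^t\big|\mathbf b(X_s)-\mathbf b(X_{\tau\lfloor s/\tau\rfloor})\big|^2\dd s .
\]
The drift has linear growth and is continuous off a closed null set. Also $X_s$ has a density for $s>0$, and $\E\sup_{s\le t}|X_s|^2<\infty$. So the bound tends to zero by dominated convergence, and Pinsker's inequality applies.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $\tau>0$ at first, and fix an $\eps$ allowed in Theorem~\ref{thm:reg}.

\emph{Symmetric observables.} Let $F\in\cF$. Move the coordinates of $x$ to the origin one at a time, which does not increase $\Psi$. By \eqref{eq:psi}, $\jb y^2\le CN\psi(y)$, so $\sum_iU(x_i)\le CNe^{\Psi(x)}$. Hence \eqref{eq:osc} gives
\[
|P_tF(x)-P_tF(0)|\le CNe^{-ct}e^{2\Psi(x)}.
\]
Lemma~\ref{lem:weights}(a) and Jensen's inequality give $\log\sQ^{n+1}e^{2\Psi}\le(1-6\sigma\tau)\log\sQ^ne^{2\Psi}+6\sigma\tau A$. Therefore
\begin{equation}\label{eq:moment}
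P_se^{2\Psi}(x)\le\exp\{2e^{-6\sigma s}\Psi(x)+A\}.
\end{equation}
Take a time $s$ within $\tau$ of $t/2$, and note that $\Psi(0)\le A$. If $e^{-6\sigma s}\Psi(x)\le1$, the last two displays show that $P_tF(x)$ and $P_tF(0)$ are both within $CNe^{-c(t-s)}$ of $P_{t-s}F(0)$. Otherwise, use that the oscillation of $F$ is at most $N\le Ne^{-6\sigma s}\Psi(x)$. After decreasing $c$,
\begin{equation}\label{eq:sym}
|P_tF(x)-P_tF(0)|\le CN(1+\Psi(x))e^{-ct},\qquad F\in\cF .
\end{equation}

\emph{Labels.} Let $x'$ be $x$ with $x_1$ and $x_2$ exchanged. Put $V(x)=\jb{x_1}^2+\jb{x_2}^2$ and $m=\lceil1/\tau\rceil$. By \eqref{eq:step}, $\sQ^lV\le e^{-\lambda t_l}V+C$ for all $l$.

Consider a reference chain in which particles $1$ and $2$ move as independent copies of the process $Z$ in \eqref{eq:entropy}, started at $x_1$ and $x_2$, while the others evolve as if these two were absent. Its law $\Gamma$ after $m$ steps is the same for $x$ and $x'$. By \eqref{eq:S2}, applied twice, restoring the two particles changes the drifts of the others by at most $\Lambda(\jb{Z^1}+\jb{Z^2})$ in the $\ell^1$ norm, and hence in the $\ell^2$ norm. As in \eqref{eq:entropy}, we get $\Ent(\Gamma\mid\sQ^m(x,\cdot))\le CV(x)$, and the same for $x'$.

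So Lemma~\ref{lem:harris} applies to $\sQ^m(x,\cdot)$ and $\sQ^m(x',\cdot)$ with $w=2V(x)$. Suppose that $f$ changes sign under the exchange and that $|f|\le1+sV$. Then $\sQ^mf$ also changes sign, and
\[
|\sQ^mf(x)|=\tfrac12|\sQ^mf(x)-\sQ^mf(x')|\le\bar q\,(1+sV(x)).
\]
Let $F$ be any Borel function with values in $[0,1]$, and iterate this bound for $f(x)=F(x)-F(x')$. It follows that exchanging two coordinates of $x$ changes $P_tF(x)$ by at most $C(1+|x|^2)e^{-ct}$. A permutation is a product of fewer than $N$ exchanges. Hence the symmetrization $\bar F\in\cF$ of $F$ satisfies
\[
|P_tF(x)-P_t\bar F(x)|\le CN(1+|x|^2)e^{-ct}.
\]
Combine this with \eqref{eq:sym} and $\Psi(x)\le N+|x|^2$. A number in $[0,1]$ is at most its square root, so after halving $c$,
\begin{equation}\label{eq:twopoint}
\|P_t(x,\cdot)-P_t(0,\cdot)\|_\TV\le C(N+|x|^2)e^{-ct}.
\end{equation}

\emph{The invariant law.} By \eqref{eq:step} and \eqref{eq:moment}, the chain started at $0$ satisfies $\sup_s\E|X_s|^2\le CN$ and $\sup_s\E\Psi(X_s)\le C$. These two bounds, together with \eqref{eq:sym} and \eqref{eq:twopoint}, pass to $\tau=0$ by the convergence noted above and Fatou's lemma.

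Integrating \eqref{eq:twopoint} against $P_s(0,\dd x)$ shows that $P_t(0,\cdot)$ is Cauchy in total variation. Its limit $\Pi$ is invariant and exchangeable, with $\Pi(|x|^2)\le CN$ and $\Pi(\Psi)\le C$. Integrating \eqref{eq:twopoint} against $\Pi$ and using the triangle inequality gives \eqref{eq:mixTV}, and hence uniqueness. Finally, integrate \eqref{eq:sym} against $\mu$ and $\Pi$, and use \eqref{eq:dual} and $\mu(\Psi)\le A\int\jb{x_1}^{14d+2}\dd\mu$. This gives \eqref{eq:mixdbar}.
\end{proof}

In the rest of the paper $\bar b_t=-\Xi(p_t)\nabla\Phi$ and $J_t=p_t\bar b_t$. Note that $\bar b_t(y)\in\cA(y)$.

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Let $\|f\|_{q,\gamma}=\|e^{\gamma|\cdot|^2}f\|_{L^q}$. For small $\gamma$ we have $(\Delta+\bar b_t\cdot\nabla)e^{\gamma|y|^2}\le C-e^{\gamma|y|^2}$, so It\^o's formula gives $\sup_t\|p_t\|_{1,\gamma}<\infty$. It also gives the mild form
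\begin{equation}\label{eq:mild}
p_t=H_{t-s}p_s-\int_s^t\operatorname{div}H_{t-r}J_r\dd r .
\end{equation}
Let $\gamma\le1/16$, $t\le1$ and $q\le q'$. Young's convolution inequality and $|y|^2/2\le|z|^2+|y-z|^2$ yield
\[
\|\nabla^iH_tf\|_{q',\gamma/2}\le Ct^{-\frac i2-\frac d2(\frac1q-\frac1{q'})}\|f\|_{q,\gamma},\qquad i=0,1 .
\]
Take $s=(t-1)_+$ in \eqref{eq:mild}. The first term is Lipschitz and has a Gaussian upper bound, uniformly in $t$. This follows from the hypothesis on $p_0$ if $t\le1$, and from the moment bound otherwise.

We have $\|J_r\|_{q,\gamma/2}\le C\|p_r\|_{q,\gamma}$. So a uniform bound on $\|p_t\|_{q,\gamma}$ implies one on $\|p_t\|_{q',\gamma/4}$ when $1/q'=1/q-1/(2d)$, because the time singularity is then $(t-r)^{-3/4}$. After $2d$ steps we obtain a Gaussian upper bound on $p_t$, uniformly in $t$.

In particular $J$ is bounded. For any $\alpha'<1$, the $\alpha'$-H\"older seminorm of $\operatorname{div}H_{t-r}J_r$ is at most $C(t-r)^{-(1+\alpha')/2}$, which is integrable. So $p_t$ has a version that is $\alpha'$-H\"older uniformly in $t$. Then \eqref{eq:mild} gives $\|p_t-p_s\|_\infty\le C|t-s|^{\alpha'/2}$. Take $\alpha'>\alpha$ and interpolate both increment bounds with the Gaussian bound.
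\end{proof}

Fix $\alpha\in(1/2,1)$ and the corresponding $\gamma$. Let $G(y)=e^{\gamma|y|^2/8}$, and set
\[
\|\zeta\|_0=\sup_y\frac{|\zeta(y)|}{G(y)},\qquad\|\zeta\|_\alpha=\sup_y\frac{|\zeta|_\alpha(y)}{G(y)} .
\]
The next two lemmas hold under the assumptions of Theorem~\ref{thm:chaos}, uniformly in $t$. They bound the error of the histogram and the error of one time step.

\begin{lemma}\label{lem:hist}
Let $\eta\sim p_t^{\otimes(N-1)}$, and define
\[
S_0=\int p_tG\,|b(\cdot,\eta)-\bar b_t|\dd y,\qquad S_1=\sup_{\|\zeta\|_\alpha\le1}\Big|\int p_t\,\big(b(\cdot,\eta)-\bar b_t\big)\cdot\zeta\dd y\Big| .
\]
Then $S_1\le S_0$ and $(\E S_0^2)^{1/2}\le C\sqrt\cR$. In the smooth case, $(\E S_1^2)^{1/2}\le C(\cR+N^{-1/2})$.
\end{lemma}

\begin{proof}
Write $p=p_t$. The count $n_\ell(y,\eta)$ is binomial with mean at most $CNh^d$, and $Nh^d\ge1$. So its fourth central moment is at most $C(Nh^d)^2$. The bias of $r_\ell$ is $O(h^\alpha)$ by Lemma~\ref{lem:density}. Hence
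\begin{equation}\label{eq:L4}
\sup_y\big(\E|r_\ell(y,\eta)-p(y)|^4\big)^{1/2}\le C\cR .
\end{equation}
Since $p<R$, we have $|b-\bar b_t|\le C\jb yL^{-1}\sum_\ell|r_\ell-p|$. The bound on $S_0$ follows from Minkowski's inequality.

In the smooth case, use Taylor's formula and $(r_\ell-R)_+\le(r_\ell-p)^2/(R-p)$. They give
\[
b-\bar b_t=-\frac1L\sum_\ell\Big(\Xi'(p)(r_\ell-p)+O\big(|r_\ell-p|^2\big)\Big)\nabla\Phi .
\]
By \eqref{eq:L4}, the quadratic terms contribute $O(\cR)$. It remains to bound $\int\chi(r_\ell-p)$ uniformly over the functions $\chi=p\,\Xi'(p)\nabla\Phi\cdot\zeta$. These satisfy $|\chi|_\alpha(y)\le Ce^{-\gamma|y|^2/2}$.

Starting from grid $\ell$, form nested grids of sides $h_j=2^jh$ for $0\le j\le j_*$, where $h_{j_*}\in(1/2,1]$. Let $\mathsf E_j$ denote averaging over the cells of side $h_j$, and let $\mu_\eta$ be the empirical measure of $\eta$. Then
\[
\int\chi(r_\ell-p)=(\mu_\eta-p)(\mathsf E_0\chi)-\int(\chi-\mathsf E_0\chi)(p-\mathsf E_0p).
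\]
The last integral is $O(h^{2\alpha})$. For the first term, write $\mathsf E_0\chi=\mathsf E_{j_*}\chi+\sum_{j<j_*}(\mathsf E_j-\mathsf E_{j+1})\chi$. The term of index $j$ is constant on cells of side $h_j$ and is bounded by $Ch_j^\alpha$. So, simultaneously for all $\chi$,
\[
|(\mu_\eta-p)(\mathsf E_0\chi)|\le C\sum_{j\le j_*}h_j^\alpha\sum_{I\text{ of side }h_j}|\mu_\eta(I)-p(I)| .
\]
The Gaussian bound on $p$ gives $\sum_I\sqrt{p(I)}\le Ch_j^{-d/2}$. As $\alpha\ne d/2$, the $L^2$ norm of the right side is at most
\[
CN^{-1/2}\sum_{j\le j_*}h_j^{\alpha-d/2}\le C\big(N^{-1/2}+h^\alpha(Nh^d)^{-1/2}\big)\le C(N^{-1/2}+\cR).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:onestep}
Let $\tilde p_t$ be the law of $Y+\tau\bar b_t(Y)+\sqrt2B_\tau$, where $Y\sim p_t$ is independent of $B$. Put $\mathsf d(\varphi)=\int\varphi\,(\tilde p_t-p_{t+\tau})$. Then
\[
|\mathsf d(\varphi)|\le C\tau^{(1+\alpha)/2}\|\varphi\|_0,\qquad|\mathsf d(\varphi)|\le C\tau^{1+\alpha/2}\|\nabla\varphi\|_\alpha .
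\]
In the smooth case, the second bound holds with $\tau^{1+\alpha}$ in place of $\tau^{1+\alpha/2}$.
\end{lemma}

\begin{proof}
We use only the bounds of Lemma~\ref{lem:density}, so we may shift time and take $t=0$. For $s\le h_0$, the operator $H_s$ changes Gaussian exponents by a factor close to $1$. The decay of $p$ therefore dominates the growth of $G$ in all integrals below. Put $\zeta_s=\nabla H_{\tau-s}\varphi$. By \eqref{eq:mild} and the fundamental theorem of calculus,
\[
\mathsf d(\varphi)=\int_0^\tau\Big\{\int J_0(y)\cdot\big[\zeta_0(y+s\bar b_0(y))-\zeta_0(y)\big]\dd y+\int(H_sJ_0-J_s)\cdot\zeta_s\dd y\Big\}\dd s .
\]
Lemma~\ref{lem:density} gives $|H_sJ_0-J_s|\le Cs^{\alpha/2}e^{-\gamma|y|^2/2}$. If $\|\varphi\|_0\le1$, the two inner integrals are $O(s/\tau)$ and $O(s^{\alpha/2}(\tau-s)^{-1/2})$. If $\|\nabla\varphi\|_\alpha\le1$, they are $O(s^\alpha)$ and $O(s^{\alpha/2})$. This proves the first two bounds.

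In the smooth case we improve the last estimate to $O(s^\alpha)$. Let $\mathsf g_s$ be the heat kernel. If $|f|_\alpha(y)\le Ce^{-\gamma|y|^2/2}$ and $|\chi|_\alpha\le CG^2$, then
\begin{equation}\label{eq:bilinear}
\int\chi\,(H_sf-f)=-\frac12\iint\mathsf g_s(y-y')\big(f(y)-f(y')\big)\big(\chi(y)-\chi(y')\big)\dd y\dd y'=O(s^\alpha).
\end{equation}
This bounds $\int(H_sJ_0-J_0)\cdot\zeta_s$. Next let $\chi=(\Xi(p_0)+p_0\Xi'(p_0))\nabla\Phi\cdot\zeta_s$. By Taylor's formula, Lemma~\ref{lem:density} and \eqref{eq:mild},
\begin{align*}
\int(J_0-J_s)\cdot\zeta_s&=\int\chi\,(p_s-p_0)+O(s^\alpha)\\
&=\int\chi\,(H_sp_0-p_0)+\int_0^s\!\!\int J_r\cdot\nabla H_{s-r}\chi\dd y\dd r+O(s^\alpha).
\end{align*}
The first term is $O(s^\alpha)$ by \eqref{eq:bilinear}. The second is $O(s^{(1+\alpha)/2})$, because $|\nabla H_r\chi|\le Cr^{(\alpha-1)/2}G^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
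It suffices to treat $\tau>0$. The case $\tau=0$ then follows from the convergence of the Euler scheme, since $\bar d\le\|\cdot\|_\TV$. Apply Theorem~\ref{thm:reg} with $\eps\le\gamma/200$, and take $h_0\le\gamma/200$.

If $Y$ has law $p_t$ or $\tilde p_t$, then $\E e^{4\psi(Y)}\le1+4\E[\psi(Y)e^{4\psi(Y)}]\le1+C/N$ by \eqref{eq:psi}. Hence
\begin{equation}\label{eq:prodmoment}
\E e^{4\Psi(\eta)}\le C
\end{equation}
whenever $\eta$ consists of at most $N$ independent points with such laws.

Fix $F\in\cF$. We need a crude form of Theorem~\ref{thm:reg}. Given $x=(y,\eta)$, consider the configurations $z$ with
\begin{equation}\label{eq:near}
\jb{z_1}\le3\jb y,\qquad z_j\in x_j+\tau\cA(x_j)\quad(j\ge2).
\end{equation}
They form a convex set. On it, $\Psi(z)\le\Psi(\eta)+1+9\eps\jb y^2$ by Lemma~\ref{lem:weights}(a), and $\omega_j(z)\le4\jb{z_j}^2e^{2\Psi(z)}$. By \eqref{eq:grad} and \eqref{eq:holder}, the quantity
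\begin{equation}\label{eq:crude}
C\phi_\alpha(t_m)\jb y^{-1}G(y)e^{2\Psi(\eta)}
\end{equation}
therefore bounds each of the following on this set: $|\nabla_1v_m|$, the $\alpha$-H\"older constant of $\nabla_1v_m$ in $z_1$, and $|\nabla_jv_m|$ for every neighbour $x_j$ of $y$. Also, \eqref{eq:f} gives $\|f_m(\cdot,\eta)\|_0\le C\phi_\alpha(t_m)e^{2\Psi(\eta)}$.

Let $\bar T_l$ move each particle $x_i$ to $x_i+\tau\bar b_{t_l}(x_i)$. Writing $m=n-l$, we have
\[
p_0^{\otimes N}(u_n)-p_{t_n}^{\otimes N}(F)=\sum_{l=0}^{n-1}(\mathrm I_l+\mathrm{II}_l),
\]
where
\[
\mathrm I_l=p_{t_l}^{\otimes N}\big(v_m\circ T-v_m\circ\bar T_l\big),\qquad
\mathrm{II}_l=\big(\tilde p_{t_l}^{\otimes N}-p_{t_{l+1}}^{\otimes N}\big)(u_{m-1}).
\]

\emph{The terms $\mathrm I_l$.} Let $x=(y,\eta)\sim p_{t_l}^{\otimes N}$ and $z^s=(1-s)\bar T_lx+sTx$. By exchangeability,
\[
\mathrm I_l=N\tau\int_0^1\E\big[(b(y,\eta)-\bar b_{t_l}(y))\cdot\nabla_1v_m(z^s)\big]\dd s .
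\]
The configuration $\eta^s=(1-s)\bar T_l\eta+sT_0\eta$ does not depend on $y$. By \eqref{eq:crude}, the field $\zeta=\nabla_1v_m(\cdot,\eta^s)$ satisfies $\|\zeta\|_\alpha\le C\phi_\alpha(t_m)e^{2\Psi(\eta)}$.

The points $z^s$ and $(y,\eta^s)$ differ only in the first coordinate and in those of the neighbours of $y$. The sum of the displacements is at most $2\Lambda\tau\jb y$. At both points, replace $\nabla_1v_m$ by difference quotients of step $\sqrt\tau$. All points involved satisfy \eqref{eq:near}. The replacement costs at most $C\tau^{\alpha/2}$ times \eqref{eq:crude}, and the two quotients differ by at most $C\sqrt\tau\jb y$ times \eqref{eq:crude}. Hence
\[
|\nabla_1v_m(z^s)-\zeta(y)|\le C\tau^{\alpha/2}\phi_\alpha(t_m)G(y)e^{2\Psi(\eta)} .
\]
Integrating first in $y$, and then using the Cauchy--Schwarz inequality and \eqref{eq:prodmoment}, we get
\begin{equation}\label{eq:I}
|\mathrm I_l|\le CN\tau\phi_\alpha(t_m)\Big((\E S_1^2)^{1/2}+\tau^{\alpha/2}(\E S_0^2)^{1/2}\Big).
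\end{equation}

\emph{The terms $\mathrm{II}_l$.} Replace the factors $\tilde p_{t_l}$ by $p_{t_{l+1}}$ one at a time. This writes $\mathrm{II}_l$ as a sum of $N$ terms $\E\,\mathsf d(u_{m-1}(\cdot,\eta))$, with $\eta$ as in \eqref{eq:prodmoment}. For $m\ge2$, \eqref{eq:deff} gives
\[
u_{m-1}(\cdot,\eta)=v_{m-1}(\cdot,T_0\eta)+\tau f_{m-1}(\cdot,\eta).
\]
Apply the second bound of Lemma~\ref{lem:onestep} to the first summand, and the first bound to the second summand. This gives
\begin{equation}\label{eq:II}
|\mathrm{II}_l|\le CN\tau\phi_\alpha(t_{m-1})\,\tau^{\alpha/2},
\end{equation}
with $\tau^\alpha$ in place of $\tau^{\alpha/2}$ in the smooth case. For $m=1$, the first bound applied to $F(\cdot,\eta)-F(0,\eta)$ gives $|\mathrm{II}_{n-1}|\le CN\tau^\alpha$.

Finally, $\tau\sum_{m\ge1}\phi_\alpha(t_m)\le C$ and $\tau^{\alpha/2}\le\sqrt\cR$. Sum \eqref{eq:I} and \eqref{eq:II} over $l$, and apply Lemma~\ref{lem:hist} and \eqref{eq:dual}. This proves \eqref{eq:chaos1} and \eqref{eq:chaos2}, uniformly in $n$.
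\end{proof}

\begin{proof}[Proof of the Corollaries]
If $h=N^{-1/(d+2)}$ and $\tau\le h^2$, then \eqref{eq:range} holds for large $N$, and $\cR\le3N^{-2\alpha/(d+2)}$. Taking $\alpha$ close to $1$ gives Corollary~\ref{cor:rate}.

For Corollary~\ref{cor:equil}, apply Theorem~\ref{thm:chaos} to $p_t\equiv\pi$ (Remark~\ref{rem:pi}), and let $t\to\infty$ using \eqref{eq:mixdbar}. For its last assertion, choose $R$ larger than both $\|\pi\|_\infty$ and $\sup_t\|p_t\|_\infty$, and take $\tau=0$. The triangle inequality through $p_0^{\otimes N}P_t$ and $\Pi$ gives
\[
\|p_t-\pi\|_\TV\le\bar d(p_t^{\otimes N},\pi^{\otimes N})\le C\big(\sqrt\cR+e^{-ct}\big).
\]
Now let $N\to\infty$ with $h=N^{-1/(d+2)}$.

In Corollary~\ref{cor:target}, $\pi_\star$ has Gaussian tails, so $\pi_\star|\nabla V|^2$ is bounded. Hence $\nabla\Phi=\nabla V/\Xi(\pi_\star)$ is Lipschitz. It is dissipative because $\kappa\le\Xi\le K$. Thus Assumption~\ref{ass:coef} holds, with $\pi=\pi_\star$. Combine Corollary~\ref{cor:equil} with \eqref{eq:mixdbar} at times $n\tau\ge c^{-1}\log N$.
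\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BR} V. Barbu and M. R\"ockner. Large time behaviour of solutions to nonlinear Fokker--Planck equations and the convergence to equilibrium. arXiv:2612.37110, 2026.

\bibitem{BMerg} D. Belomestny and E. Morozova. Ergodic properties of non-linear density-dependent perturbations of the Ornstein--Uhlenbeck process. arXiv:2606.18877, 2026.

\bibitem{BMhist} D. Belomestny and E. Morozova. Density-dependent McKean--Vlasov diffusions: subgaussian occupancy bounds and polynomial propagation of chaos. arXiv:2607.19583, 2026.

\bibitem{BMeq} D. Belomestny and E. Morozova. Quantitative particle approximation of equilibrium for density-dependent diffusions. arXiv:2612.18962, 2026.

\bibitem{CRT} N. Cazacu, A. Richard and M. Toma\v sevi\'c. Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates. arXiv:2610.15852, 2026.

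\bibitem{DT} F. Delarue and A. Tse. Uniform in time weak propagation of chaos on the torus. arXiv:2104.14973, 2021.

\bibitem{Dudley} R. M. Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40 (1969), 40--50.

\bibitem{DEGZ} A. Durmus, A. Eberle, A. Guillin and R. Zimmer. An elementary approach to uniform in time propagation of chaos. \emph{Proc. Amer. Math. Soc.} 148 (2020), 5387--5398.

\bibitem{Eberle} A. Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields} 166 (2016), 851--886.

\bibitem{HM} M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang. Strong convergence of propagation of chaos for McKean--Vlasov SDEs with singular interactions. arXiv:2204.07952, 2022.

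\bibitem{JMal} B. Jourdain and F. Malrieu. Propagation of chaos and Poincar\'e inequalities for a system of particles interacting through their cdf. \emph{Ann. Appl. Probab.} 18 (2008), 1706--1736.

\bibitem{JM} B. Jourdain and S. M\'el\'eard. Propagation of chaos and fluctuations for a moderate model with smooth initial data. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998), 727--766.

\bibitem{Kruzhkov} S. N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{Krylov} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{LL} D. Lacker and L. Le Flem. Sharp uniform-in-time propagation of chaos. \emph{Probab. Theory Related Fields} 187 (2023), 443--480.

\bibitem{Liggett} T. M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

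\bibitem{MR} S. M\'el\'eard and S. Roelly-Coppoletta. A propagation of chaos result for a system of particles with moderate interaction. \emph{Stochastic Process. Appl.} 26 (1987), 317--332.

\bibitem{Mon} P. Monmarch\'e. Elementary coupling approach for non-linear perturbation of Markov processes with mean-field jump mechanisms and related problems. arXiv:1809.10953, 2018.

\bibitem{Oel} K. Oelschl\"ager. A law of large numbers for moderately interacting diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985), 279--322.

\bibitem{ORT} C. Olivera, A. Richard and M. Toma\v sevi\'c. Quantitative approximation of the Burgers and Keller--Segel equations by moderately interacting particles. arXiv:2004.03177, 2020.

\bibitem{Rez} F. Rezakhanlou. Microscopic structure of shocks in one conservation laws. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 12 (1995), 119--153.

\bibitem{SHY} K. Song, Z. Hao and M. Ye. Quantitative approximation to density dependent SDEs driven by $\alpha$-stable processes. arXiv:2504.00585, 2025.

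\bibitem{TT} D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.

\bibitem{Villani} C. Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
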